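\documentclass[11pt,oneside]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\makeatletter
\renewcommand\subsubsection{\@startsection{subsubsection}{3}{\z@}%
 {-2ex\@plus -1ex}{-0.5em}{\normalfont\normalsize\bfseries}}
\makeatother
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
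\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}

\title{The Integral Group Ring of a Finite Group with Socle $S^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study Higman's isomorphism problem for finite groups whose socle is a power $S^n$ of a non-abelian simple group. We first show that the integral group ring of any finite group determines the permutation group induced on the simple factors of each non-abelian chief factor. It follows that every wreath product $S\wr P$ is determined by its integral group ring. Our main theorem says that every group with socle $S^n$ is so determined, provided that $S$ is not of type $A_{2m}$, ${}^2\!A_{2m}$, $D_4$, $E_6$ or ${}^2\!E_6$. Outside these five types, this solves the problem for all finite primitive groups. The proof recovers the group from the branching of one component of its cohomology variety.
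\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\subsection*{General Notations}\hfill

All groups are finite. The letter $S$ stands for a non-abelian simple group. We use the classification of these groups, and their standard properties as recorded in \cite{GLS} and \cite{Atlas}. The symmetric and alternating groups are $\fS_n$ and $\fA_n$, and $\Rad X$ is the largest solvable normal subgroup of $X$. In a wreath product $X\wr P$, the permutation group $P$ need not be transitive. The \emph{automiser} of a subgroup $F\subset X$ is $W_X(F)=N_X(F)/C_X(F)$. A \emph{reflection} is a non-identity linear automorphism that fixes a hyperplane pointwise; transvections are included.

We say that $G$ is \emph{determined by its integral group ring} if every group $H$ with $\Z G\cong\Z H$ is isomorphic to $G$.

\subsection*{The Isomorphism Problem}\hfill

The question of which groups have this property goes back to Higman \cite{Hi}, who treated abelian groups. Whitcomb \cite{Wh} treated metabelian groups, and Roggenkamp and Scott \cite{RS} nilpotent groups. Hertweck \cite{He} found two non-isomorphic solvable groups with the same integral group ring. We refer to \cite{MdR} for a survey.

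The $F^{\ast}$-theorem of Roggenkamp and Scott gives a positive answer whenever $G$ has a normal $p$-subgroup containing its own centraliser (see \cite[Theorem 1.1]{HK}). This covers the primitive permutation groups with abelian socle, however complicated the point stabiliser may be. For a non-abelian socle, the basic result is the following.

\begin{Thm}[Kimmerle, Lyons, Sandling, Teague \cite{KLST}]\label{KLST}
If $\Z G\cong\Z H$, then $G$ and $H$ have the same chief factors. In particular, simple groups are determined by their integral group rings.
\end{Thm}

There are further results for special families, such as Coxeter groups \cite{BGK} and certain almost simple groups \cite{SIS}. We know of none that allows an arbitrary group to permute the factors of the socle.

\subsection*{Non-Abelian Chief Factors}\hfill

An isomorphism $\Z G\cong\Z H$ matches the normal subgroups of $G$ with those of $H$. Our first result complements Theorem \ref{KLST} by describing how the group acts on a chief factor.

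\begin{Thm}\label{chief}
Let $G$ and $H$ be any finite groups with $\Z G\cong\Z H$. Then $G$ and $H$ induce isomorphic permutation groups on the simple factors of corresponding non-abelian chief factors.
\end{Thm}

\begin{Thm}\label{wreath}
For every non-abelian simple group $S$ and every permutation group $P$, the groups $S\wr P$ and $\Aut(S)\wr P$ are determined by their integral group rings.
\end{Thm}

Note that $P$ itself need not be determined by $\Z P$.

\subsection*{Groups with Socle $S^n$}\hfill

A general group with socle $S^n$ corresponds to an arbitrary subgroup of $\Out(S)\wr\fS_n$. We recover this subgroup up to conjugacy.

\begin{Main}
Suppose that $S$ is not one of
\begin{equation}\label{five}
\PSL_{2m+1}(q),\quad\PSU_{2m+1}(q),\quad\mathrm{P}\Omega_8^+(q),\quad E_6(q),\quad{}^2\!E_6(q).
\end{equation}
Then, for every $n\ge1$, every group with socle $S^n$ is determined by its integral group ring.
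\end{Main}

The socle of a primitive permutation group is either elementary abelian and self-centralising, or of the form $S^n$. Together with the $F^{\ast}$-theorem, this gives:

\begin{Cor}
A finite primitive permutation group is determined by its integral group ring, except possibly when its socle is a power of a group in \eqref{five}.
\end{Cor}

The Main Theorem is not proved here for the five families \eqref{five}, although Theorems \ref{chief} and \ref{wreath} do hold for them. We also leave open the case of a socle with non-isomorphic simple factors.

\subsection*{Cohomology Varieties}\hfill

We choose one prime $\ell$ and an elementary abelian $\ell$-subgroup $E_0\subset S$ whose class is stable under $\Aut(S)$. Put $E=E_0^n$ and $V=E\otimes\bar{\F}_\ell$. Quillen's theory \cite{Q} exhibits $V/W_G(E)$ as the normalisation of a subvariety of the cohomology variety of $G$. This subvariety depends only on the group ring. If no outer automorphism of $S$ centralises $E_0$, then $G/S^n$ is a quotient of $W_G(E)$.

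It is an idea of Prill \cite{Pr} that a linear group without reflections can be recovered from its quotient singularity. Our groups often contain reflections, and $V/W_G(E)$ may even be smooth. The missing information is the branch divisor. We identify it with a part of the \emph{nucleus} of Benson, Carlson and Robinson \cite{BCR}. Theorems of Benson \cite{Be95} and Linckelmann \cite{Li} then show that it too depends only on the group ring.

\subsection*{Organisation of the Article}\hfill

Section 1 collects the facts we need on group rings and wreath products. In Section 2 we extract invariants of the group ring from the cohomology variety, and Section 3 contains a lemma on branched coverings. In Section 4 we combine these to recover $W_G(E)$ as a linear group. Section 5 chooses $\ell$ and $E_0$ for each simple group. The theorems above are proved in Section 6, and Section 7 gives examples.

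\numberwithin{Thm}{subsection}

\section{Integral Group Rings}
\subsection{Normal Subgroups}
\subsubsection{}\label{corr}
Fix an isomorphism $\theta:\Z G\to\Z H$. We may assume that it preserves augmentations. The following facts are classical (see \cite[Chapter 5]{Se}).
\begin{itemize}
\item[-] The map $\theta$ sends class sums to class sums.
\item[-] It induces an isomorphism $X\mapsto X^\theta$ between the lattices of normal subgroups, with $|X|=|X^\theta|$. The classes contained in $X$ correspond to those contained in $X^\theta$.
\item[-] It descends to an isomorphism $\Z[G/X]\to\Z[H/X^\theta]$.
\end{itemize}
If $Y\subset X$ are normal in $G$, we apply Theorem \ref{KLST} to $G/X$ and to $G/Y$. This shows that $X/Y$ and $X^\theta/Y^\theta$ have the same composition factors.

\subsubsection{}\label{setting}
Suppose that the socle of $G$ is $S^n$. Socles correspond under $\theta$, so the socle of $H$ is also $S^n$. Both socles have trivial centraliser. We may therefore put ourselves in the situation
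\begin{equation}\label{situation}
N=S^n\ \subset\ G,\,H\ \subset\ \Aut(N)=\Aut(S)\wr\fS_n,\qquad N^\theta=N.
\end{equation}
If $G/N$ and $H/N$ are conjugate in $\Out(S)\wr\fS_n$, then $G\cong H$.

\subsection{Wreath Products}
\subsubsection{}\label{embed}
Let $L\subset M\wr\fS_n$. Let $O\subset\{1,\dots,n\}$ be an orbit of $L$, and let $\omega\in O$. Suppose that the stabiliser $L_\omega$ has its $\omega$-components in a subgroup $M_1\subset M$. Then $L$ is conjugate under $M^O$ to a group whose components at all points of $O$ lie in $M_1$. To see this, use a transversal of $L_\omega$ in $L$ to identify the factors indexed by $O$ with the factor indexed by $\omega$.

\begin{Lem}\label{abelian}
Let $M_1$ be a subgroup of an abelian group $M$. Two subgroups of $M_1\wr\fS_n$ that are conjugate in $M\wr\fS_n$ are conjugate in $M_1\wr\fS_n$.
\end{Lem}
\begin{proof}
We may assume that the conjugating element is $(m_\omega)\in M^n$. Suppose that an element of the first subgroup takes $\omega$ to $\omega'$. Comparing its components with those of its conjugate gives $m_{\omega'}\in m_\omega M_1$. Modulo $M_1^n$, the element $(m_\omega)$ is therefore constant on orbits, and such an element centralises the subgroup.
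\end{proof}

\section{Cohomology Varieties}
Let $\ell$ be a prime and $k=\bar{\F}_\ell$. Modules are finite-dimensional over $k$. The general reference is \cite[Chapter 5]{Be}.

\subsection{The Quillen Stratification}
\subsubsection{}\label{quillen}
Denote by $V_X$ the affine variety of the graded ring $H^\ast(X,k)$ modulo its nilradical. For an elementary abelian $\ell$-group $F$ we have $V_F=F\otimes k$. For $v\in V_F$, let $F_v$ be the smallest subgroup of $F$ with $v\in V_{F_v}$.

By \cite{Q}, the maps $V_F\to V_X$ for elementary abelian $F\subset X$ are finite, and their images cover $V_X$. Two points $v\in V_F$ and $v'\in V_{F'}$ have the same image if and only if $(F_v,v)$ and $(F'_{v'},v')$ are conjugate in $X$. The coordinate ring $R_F$ of the image of $V_F$ is a subring of $k[V_F]^{W_X(F)}$, and the extension of their fraction fields is purely inseparable.

For $X$ normal in $G$, let $V_{G,X}$ be the image of $V_X$ in $V_G$. Its irreducible components correspond to the $G$-classes of maximal elementary abelian $\ell$-subgroups of $X$.

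\begin{Lem}\label{components}
The map $\theta$ induces a graded isomorphism $V_G\cong V_H$ that takes $V_{G,X}$ onto $V_{H,X^\theta}$. If it matches the components attached to $F\subset X$ and $F'\subset X^\theta$, then $|F|=|F'|$ and $|W_G(F)|_{\ell'}=|W_H(F')|_{\ell'}$.
\end{Lem}
\begin{proof}
We have $H^\ast(G,k)=\Ext^\ast_{kG}(k,k)$, so $\theta$ induces an isomorphism of cohomology rings. It is compatible with inflation from $G/X$ and $H/X^\theta$. By \S\ref{quillen}, $V_{G,X}$ is the fibre of $V_G\to V_{G/X}$ over the origin. This proves the first assertion.

The graded rings $R_F$ and $R_{F'}$ are then isomorphic, and their dimension is the rank of $F$. The degree of $k(V_F)$ over the fraction field of $R_F$ is the value at $1$ of the quotient of the two Hilbert series. This degree is $|W_G(F)|$ times a power of $\ell$.
\end{proof}

\subsubsection{}
For a suitable subgroup there is no inseparability.

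\begin{Lem}\label{normalisation}
Let $E\subset G$ be elementary abelian. Suppose that a Sylow $\ell$-subgroup $Q$ of $C_G(E)$ is abelian with $\Omega_1(Q)=E$, and that $Q=E$ if $\ell=2$. Then the normalisation of $R_E$ is $k[V_E]^{W_G(E)}$.
\end{Lem}
\begin{proof}
The transfer to $E$ from a proper subgroup is zero. Also, $E\subset gQg^{-1}$ if and only if $g\in N_G(E)$. The Mackey formula therefore gives
$$\operatorname{res}_E\operatorname{tr}_Q^G(\zeta)=|C_G(E):Q|\sum_{w\in W_G(E)}w(\operatorname{res}_E\zeta),\qquad\zeta\in H^\ast(Q,k).$$
The restriction $H^\ast(Q,k)\to k[V_E]$ is surjective. So $R_E$ contains the image of the trace map $k[V_E]\to k[V_E]^{W_G(E)}$, which is a non-zero ideal. Hence $R_E$ and $k[V_E]^{W_G(E)}$ have the same fraction field. The latter ring is normal and finite over $R_E$.
\end{proof}

\subsection{The Nucleus}
\subsubsection{}
The \emph{nucleus} $Y_X\subset V_X$ is the union of the origin and the images of those $V_F$ for which $C_X(F)$ is not $\ell$-nilpotent \cite{BCR}. The support variety $V_X(M)$ of a module $M$ is defined by the kernel of $H^\ast(X,k)\to\Ext^\ast_{kX}(M,M)$. We use two theorems.

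\begin{Thm}[Benson \cite{Be95}]\label{benson}
The nucleus $Y_X$ is the union of the varieties $V_X(M)$, where $M$ runs over the modules in the principal block of $kX$ with $\hat{H}^\ast(X,M)=0$.
\end{Thm}

\begin{Thm}[Linckelmann \cite{Li}]\label{linck}
Let $B$ be the principal block of $kG$. The kernel of the homomorphism $\epsilon:HH^\ast(B)\to H^\ast(G,k)$ given by the action on the trivial module is nilpotent.
\end{Thm}

\subsubsection{}
For $X$ normal in $G$, let $Y_{G,X}$ be the image of $Y_X$ in $V_G$. Let $F\subset X$ and $v\in V_F\setminus\{0\}$. By \S\ref{quillen}, the image of $v$ lies in $Y_{G,X}$ if and only if $C_X(F_v)$ is not $\ell$-nilpotent.

\begin{Prop}\label{nucleus}
The isomorphism $V_G\cong V_H$ takes $Y_{G,X}$ onto $Y_{H,X^\theta}$.
\end{Prop}
\begin{proof}
The definition of $V_G(M)$ uses the comultiplication of $kG$, which $\theta$ need not preserve. We first check that this does not matter when $M$ lies in the principal block $B$. The action of $H^\ast(G,k)$ on $\Ext^\ast(M,M)$ factors through a section $H^\ast(G,k)\to HH^\ast(B)$ of $\epsilon$. Let $I_M$ be the kernel of $HH^\ast(B)\to\Ext^\ast(M,M)$. By Theorem \ref{linck}, $V_G(M)$ is the zero set of $\epsilon(I_M)$. This description is preserved by $\theta$.

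Let $\Theta$ be the union of the sets $V_G(M)\cap V_{G,X}$, over all $B$-modules $M$ such that
$$\hat{H}^\ast(X,M)=\widehat{\Ext}{}^\ast_{kG}(k[G/X],M)=0.$$
By Lemma \ref{components} and the previous paragraph, $\theta$ takes $\Theta$ to its analogue for $H$. It remains to show that $\Theta=Y_{G,X}$. By \cite{AS}, $V_G(M)\cap V_{G,X}$ is the image of $V_X(M)$. The restriction of a $B$-module to $X$ lies in the principal block of $kX$. So Theorem \ref{benson} gives $\Theta\subset Y_{G,X}$.

Conversely, let $M_0$ be an indecomposable module in the principal block of $kX$ with $\hat{H}^\ast(X,M_0)=0$. Let $M$ be the $B$-component of $\operatorname{Ind}_X^GM_0$. It is non-zero, because every simple module in the principal block of $kX$ lies under a simple $B$-module. Its restriction to $X$ is a direct sum of conjugates of $M_0$. Thus $\hat{H}^\ast(X,M)=0$, and $\Theta$ contains the image of $V_X(M_0)$. Theorem \ref{benson} gives $Y_{G,X}\subset\Theta$.
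\end{proof}

\section{Branched Coverings}
\subsection{A Lifting Lemma}
A \emph{graded affine space} is the variety of a polynomial ring over $k$ whose variables have positive degrees. The next lemma is a version of Prill's argument \cite{Pr} that allows tame branching.

\begin{Lem}\label{lift}
Let $U$ and $U'$ be graded affine spaces. Let $U\to Y$ and $U'\to Y$ be quotients by finite groups of graded automorphisms, with the same graded quotient $Y$. Suppose that over each prime divisor of $Y$ the two maps are tamely ramified with the same index. Then there is a graded isomorphism $U\to U'$ over $Y$.
\end{Lem}
\begin{proof}
Let $Z$ be the normalisation of an irreducible component of $U\times_YU'$ that dominates $Y$. The component is stable under $\mathbb{G}_m$, so $k[Z]$ is graded in non-negative degrees, with $k$ in degree zero. By Abhyankar's lemma, the finite map $Z\to U$ is unramified in codimension one. By purity of the branch locus it is \'etale (see \cite[Expos\'e X, \S3]{SGA} for both results). Its fibre over the origin is the spectrum of a connected graded algebra, so it is a single point. Hence $Z\to U$ has degree one and is an isomorphism. The same holds for $Z\to U'$.
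\end{proof}

\section{Recovering the Automiser}
In this section we are in the situation \eqref{situation}.

\subsection{Admissible Subgroups}
\subsubsection{}
Let $E_0\neq1$ be an elementary abelian $\ell$-subgroup of $S$. Put
$$\cW_0=W_S(E_0)\ \subset\ \cW=W_{\Aut(S)}(E_0)\ \subset\ \GL(E_0).$$

\begin{Defn}
We call $E_0$ \emph{admissible} if it satisfies the three conditions below.
\begin{itemize}
\item[(A1)] One of the following holds.
\begin{itemize}
\item[(a)] Every elementary abelian $\ell$-subgroup of $S$ of maximal rank is $S$-conjugate to $E_0$.
\item[(b)] The group $S$ is of Lie type in characteristic $\ell$, and $E_0=C_{\Aut(S)}(E_0)$ is the unipotent radical of a parabolic subgroup $P_0$. Every proper parabolic subgroup not conjugate to $P_0$ has larger index than $P_0$.
\end{itemize}
\item[(A2)] A Sylow $\ell$-subgroup $Q_0$ of $C_{\Aut(S)}(E_0)$ is an abelian subgroup of $S$ with $\Omega_1(Q_0)=E_0$. If $\ell=2$, then $Q_0=E_0$.
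\item[(A3)] One of the following holds.
\begin{itemize}
\item[(a)] The rank of $E_0$ is at least $2$. All reflections in $\cW$ have order $2$, and there are none if $\ell=2$.
\item[(b)] The prime $\ell$ is odd and $\cW$ is monomial in some basis of $E_0$. The coordinate hyperplanes of this basis are exactly the reflecting hyperplanes of $\cW_0$.
\end{itemize}
\end{itemize}
We call $E_0$ \emph{faithful} if $C_{\Aut(S)}(E_0)\subset S$.
\end{Defn}

\subsubsection{}\label{WG}
Fix an admissible $E_0$. By (A1), its $S$-class is stable under $\Aut(S)$. By the Frattini argument, $\bar\Gamma=\cW/\cW_0$ is a quotient of $\Out(S)$, and it equals $\Out(S)$ if $E_0$ is faithful. Put
$$E=E_0^n=\bigoplus_{\omega=1}^nE_\omega,\qquad V=E\otimes k=\bigoplus_{\omega=1}^nV_\omega,$$
and write $W_X$ for $W_X(E)$. Then $G=N\,N_G(E)$ and
$$W_N=\cW_0^n\ \subset\ W_G\ \subset\ \cW\wr\fS_n.$$
The group $W_G/W_N$ is the image of $G$ in $\bar\Gamma\wr\fS_n$.

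An element centralising $E$ preserves each factor of $N$. So $Q=Q_0^n$ is a Sylow $\ell$-subgroup of both $C_G(E)$ and $C_N(E)$.

The pointwise stabiliser in $W_G$ of a hyperplane of $V$ has order prime to $\ell$. More precisely:
\begin{itemize}
\item[-] In case (A3a), a reflection cannot permute the $V_\omega$ non-trivially, so this stabiliser has order at most $2$.
\item[-] In case (A3b), $W_G$ is monomial. The stabiliser of a coordinate hyperplane is diagonal, and that of any other hyperplane has order at most $2$.
\end{itemize}
The same statements hold for $H$.

\begin{Lem}\label{divisor}
Let $X$ be $G$ or $N$. An irreducible hypersurface of $V$ maps into $Y_{G,X}$ if and only if it is a reflecting hyperplane of $W_X$.
\end{Lem}
\begin{proof}
Let $v$ be a general point of the hypersurface, and put $F=E_v$ in the notation of \S\ref{quillen}, so that $F$ is the smallest subgroup of $E$ with $v\in V_F$. Either $F=E$, or $F$ has index $\ell$ and the hypersurface is $V_F$. Reflecting hyperplanes are defined over $\F_\ell$. It therefore suffices to show that $C_X(F)$ is $\ell$-nilpotent if and only if the pointwise stabiliser of $F$ in $W_X$ is trivial.

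Let $T\supset Q$ be a Sylow $\ell$-subgroup of $C_X(F)$. The group $N_T(Q)$ normalises $E=\Omega_1(Q)$ and induces on it an $\ell$-group fixing $F$. By \S\ref{WG} it centralises $E$. So $N_T(Q)=Q$, and $T=Q$ is abelian.

By Burnside's theorem, $C_X(F)$ is $\ell$-nilpotent if and only if $W_{C_X(F)}(Q)$ is trivial. This is an $\ell'$-group, so it acts faithfully on $\Omega_1(Q)=E$. Since $N_X(E)=C_X(E)N_X(Q)$, its image in $\GL(E)$ is the pointwise stabiliser of $F$ in $W_X$.
\end{proof}

\subsection{The Linear Group}
Let $\cZ\subset V$ be the union of the subspaces $V_F$ for those $F\subset E$ such that $C_N(F)$ is not $\ell$-nilpotent. It is the preimage of $Y_{G,N}$, and also of $Y_{H,N}$.

\begin{Thm}\label{linear}
There exists $\psi\in\GL(V)$ such that $\psi W_G\psi^{-1}=W_H$ and $\psi(\cZ)=\cZ$.
\end{Thm}
\begin{proof}
The subgroup $E$ is a maximal elementary abelian subgroup of $N$. Let $F\subset N$ correspond to it under Lemma \ref{components}. We claim that $F$ is $N$-conjugate to $E$. By maximality, $F=\prod F_\omega$, where each $F_\omega$ is maximal elementary abelian in $S$. In case (A1a), the claim follows from $|F|=|E|$.

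Consider case (A1b). By the Borel--Tits theorem \cite[Theorem 3.1.3]{GLS}, there is a proper parabolic subgroup $P_\omega$ with $N_S(F_\omega)\subset P_\omega$ and $F_\omega\subset O_\ell(P_\omega)$. Then
$$|G/N|_{\ell'}\,|P_0|_{\ell'}^n=|W_G(E)|_{\ell'}=|W_H(F)|_{\ell'}\le|H/N|_{\ell'}\prod_\omega|P_\omega|_{\ell'}.$$
All parabolic subgroups have index prime to $\ell$. So (A1b) forces each $P_\omega$ to be conjugate to $P_0$. Then $F_\omega$ lies in a conjugate of $E_0$, and equals it by maximality. The claim is proved.

By Lemma \ref{normalisation}, $\theta$ now induces a graded isomorphism $V/W_G\cong V/W_H$. We use it to identify these two varieties. By Proposition \ref{nucleus} for $X=N$, the two images of $\cZ$ agree. By Proposition \ref{nucleus} and Lemma \ref{divisor} for $X=G$, the two quotient maps from $V$ have the same branch divisors.

In case (A3a), all ramification is tame of index $2$. Lemma \ref{lift} gives a graded, hence linear, automorphism $\psi$ of $V$ over the quotient. It conjugates one Galois group into the other, and it preserves $\cZ$.

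Consider case (A3b), and let $x_i$ be the coordinates on $V$. By Lemma \ref{divisor} for $X=N$, the hypersurfaces contained in $\cZ$ are the hyperplanes $x_i=0$. Let $D_G\subset W_G$ be the normal subgroup generated by the diagonal reflections. Then $U_G=V/D_G$ is a graded affine space with coordinates $x_i^{e_i}$, for certain integers $e_i$. The map $U_G\to V/W_G$ is branched exactly along the branch divisors of $V\to V/W_G$ that are not contained in the image of $\cZ$. Its index there is $2$. Define $U_H$, with coordinates $x_i^{e'_i}$, in the same way.

Lemma \ref{lift} gives a graded isomorphism $U_G\to U_H$ over the quotient. It respects the images of $\cZ$, so it matches the coordinate hyperplanes. It therefore pulls back $x_i^{e'_i}$ to $c_ix_{\pi(i)}^{e_{\pi(i)}}$, for some permutation $\pi$ and scalars $c_i\ne0$. Comparing degrees gives $e'_i=e_{\pi(i)}$. Extracting roots of the $c_i$, we lift it to a monomial automorphism $\psi$ of $V$ over the quotient. We conclude as before.
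\end{proof}

\subsubsection{}\label{descent}
By the Noether--Deuring theorem, there is $\psi_0\in\GL(E)$ inducing the same isomorphism $W_G\to W_H$ as $\psi$. Suppose that $\psi$ permutes the subspaces $V_\omega$. Then we may take $\psi_0\in\GL(E_0)\wr\fS_n$. Indeed, it suffices to apply the Noether--Deuring theorem to the stabiliser of one $V_\omega$ in each orbit, and then to induce.

\subsection{From the Linear Group to $G$}
\begin{Prop}\label{criteria}
Let $E_0$ be admissible. In each of the following cases, the images of $G$ and $H$ in $\bar\Gamma\wr\fS_n$ are conjugate.
\begin{itemize}
\item[(i)] The rank of $E_0$ is $1$.
\item[(ii)] The rank of $E_0$ is $2$, (A3a) holds, $\ell\ge5$, and $\cW_0$ is a dihedral group of order $8$ or $12$ generated by reflections.
\item[(iii)] The last term $\cL$ of the derived series of $\cW$ is non-trivial and irreducible on $E_0$. The group $\cL/\Rad\cL$ is a direct product of simple groups, and $N_{\GL(E_0)}(\cL)=\cW$.
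\item[(iv)] We have $\ell=3$, and $\cW$ is the similarity group of a non-degenerate quadratic form on $E_0$, of dimension $3$ or split of dimension $4$. The group $\cW_0$ contains $\Omega(E_0)$, and its image in $\cW/O_2(\cW)$ has even order.
\item[(v)] We have $S=\PSL_2(q)$ with $q=\ell^f$, $\ell$ odd and $f\ge2$, and $E_0$ is a Sylow $\ell$-subgroup.
\end{itemize}
\end{Prop}
\begin{proof}
By Lemma \ref{abelian}, it suffices to conjugate $W_G$ to $W_H$ inside $\cM\wr\fS_n$, where $\cW\subset\cM\subset N_{\GL(E_0)}(\cW_0)$ and either $\cM=\cW$ or $\cM/\cW_0$ is abelian.

We use the following remark. Suppose that $\psi_0$ normalises $\cL^n$, for some non-trivial irreducible subgroup $\cL\subset\GL(E_0)$. The $E_\omega$ are the homogeneous components of $E$ under $\cL^n$. So $\psi_0\in N_{\GL(E_0)}(\cL)\wr\fS_n$.

(i). Here (A3b) holds and $\psi$ is monomial. By \S\ref{descent}, we can take $\cM=\F_\ell^\ast$.

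(ii). By Lemma \ref{divisor}, $W_N$ is generated by those reflections of $W_G$ whose hyperplanes lie in $\cZ$. The same is true for $W_H$. So $\psi_0$ normalises $\cW_0^n$, and we take $\cM=N_{\GL(E_0)}(\cW_0)$. The group $\cW_0$ is absolutely irreducible and $|\Out(\cW_0)|=2$. Thus the scalars give a central subgroup of index at most $2$ in $\cM/\cW_0$, which is therefore abelian.

(iii). Since $\Out(S)$ is solvable, $\cL\subset\cW_0$. Let $W$ be $W_G$ or $W_H$. The image of $\cL$ in $\cW/\Rad\cW$ is a product of non-abelian simple groups with trivial centraliser. The map $W\to(\cW/\Rad\cW)\wr\fS_n$ has solvable kernel. It follows that this kernel is $\Rad W$, and that the image of $\cL^n$ is the socle of $W/\Rad W$. So $\cL^n$ is the last term of the derived series of the preimage of this socle. This description shows that $\psi_0$ normalises $\cL^n$, and we take $\cM=\cW$.

(iv). The group $\cW/O_2(\cW)$ is $\fS_3$ or $\fS_3\wr\fS_2$. Its Sylow $3$-subgroup $T$ is normal and self-centralising, and is the image of $\cL=\Omega(E_0)$. Let $W$ be $W_G$ or $W_H$, and let $\bar W$ be its image in $(\cW/O_2(\cW))\wr\fS_n$. It contains the self-centralising normal subgroup $T^n$. So $O_2(\bar W)=1$ and $\bar W=W/O_2(W)$.

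For each $\omega$, the group $\bar W$ contains an involution supported at $\omega$. Its commutator with an element moving $\omega$ is again an involution. Hence $O_3(\bar W)$ moves no $\omega$, and equals $T^n$. The $3$-elements of the preimage of $O_3(\bar W)$ in $W$ generate $\cL^n$. So $\psi_0$ normalises $\cL^n$. The group $\cL$ is absolutely irreducible and preserves a unique quadratic form up to a scalar. Its normaliser is therefore $\cW$, and we take $\cM=\cW$.

(v). Here $E_0=\F_q$, $\cW=\Gamma\mathrm{L}_1(q)$, and $\cW_0$ is the group of squares in $\F_q^\ast$. The normaliser of $\cW_0$ in $\GL(E_0)$ is $\cW$. Non-trivial elements of $E_0$ have centraliser $E_0$ in $S$. So $\cZ$ is the union of the subspaces $\{v_\omega=0\}$, and $\psi$ permutes the $V_\omega$. After a renumbering, \S\ref{descent} gives $\psi_0=(g_\omega)\in\GL(E_0)^n$. Note that $g_\omega\cW_0g_\omega^{-1}\subset\cW$.

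An element of $\cW$ inducing a field automorphism of order $r>1$ has order at most $r(q^{1/r}-1)$. If $q>9$, this is less than $(q-1)/2$. Then $g_\omega$ normalises $\cW_0$, and so $g_\omega\in\cW$.

Suppose that $q=9$ and $g_\omega\notin\cW$. The group $\cW$ is semidihedral of order $16$. Its subgroups $\cW_0$ and $g_\omega\cW_0g_\omega^{-1}$ are distinct and cyclic of order $4$. They generate the quaternion subgroup $Q_8$, which is the largest subgroup of $\cW$ normalising both. So $W_H$ contains the copy of $Q_8$ supported at $\omega$, and the stabiliser of $\omega$ induces exactly $Q_8$ on $E_\omega$. By symmetry the same holds for $W_G$.

Let $O$ be the orbit of $\omega$. By \S\ref{embed}, we may conjugate both groups under $\cW^O$ so that their components on $O$ lie in $Q_8$. Each group contains $Q_8^O$. It is therefore determined by its permutation action on $O$ together with its action on $\bigoplus_{\omega'\notin O}E_{\omega'}$. These data do not involve the $g_{\omega'}$ with $\omega'\in O$, which we may thus replace by $1$. Doing this for each such orbit gives $\psi_0\in\cW^n$.
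\end{proof}

\section{The Choice of the Prime}
For groups of Lie type we write $q=p^f$. For the Suzuki and Ree groups, $f$ is odd and $S$ is a subgroup of the untwisted group over $\F_q$.

\subsection{Cyclic Sylow Subgroups}
\begin{Lem}\label{cyclic}
Every $S$ has an admissible subgroup of rank $1$.
\end{Lem}
\begin{proof}
It suffices to find an odd prime $\ell\nmid|\Out(S)|$ such that $S$ has a non-trivial cyclic Sylow $\ell$-subgroup. Indeed, its subgroup of order $\ell$ satisfies (A1a) and (A2). It satisfies (A3b) because $\cW_0\neq1$ by Burnside's theorem.

For $\fA_m$, the sporadic groups and the Tits group, take the largest prime divisor of $|S|$. For $\PSL_2(p)$, take $\ell=p$. For the other groups of Lie type, define $e$ as follows.
$$
\begin{array}{c|ccccccc}
S & A_{m-1} & {}^2\!A_{2m} & {}^2\!A_{2m-1} & B_m,\ C_m,\ {}^2\!D_m & D_m & {}^2\!B_2 & G_2,\ {}^2G_2\\ \hline
e & m & 4m+2 & 4m-2 & 2m & 2m-2 & 4 & 6
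\end{array}
$$
$$
\begin{array}{c|cccc}
S & F_4 & {}^3\!D_4,\ {}^2\!F_4,\ E_6 & {}^2\!E_6,\ E_7 & E_8\\ \hline
e & 8 & 12 & 18 & 30
\end{array}
$$
For $G_2(3^f)$ with $f$ odd, we take $e=3$ instead.

By Zsigmondy's theorem \cite{Zs}, there is a prime $\ell$ modulo which $p$ has order $ef$, unless $p=2$ and $ef=6$. We have $\ell\equiv1\pmod{ef}$, so $\ell\ge5$ and $\ell\nmid|\Out(S)|$. The factor $\Phi_e(q)$ occurs once in the order formula, and it is the only cyclotomic factor divisible by $\ell$. The Sylow $\ell$-subgroup is then cyclic \cite[\S4.10]{GLS}.

The exceptions are $\PSL_2(8)$, $\PSL_3(4)$, $\Sp_6(2)$ and $\Omega_8^+(2)$, for which we take $\ell=7$; $\PSL_6(2)$, with $\ell=31$; and $\PSU_4(2)$, with $\ell=5$.
\end{proof}

\begin{Lem}\label{rankone}
The following groups have a faithful admissible subgroup of rank $1$:
\begin{itemize}
\item[(i)] the Tits group and the sporadic groups other than $J_2$;
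\item[(ii)] $\PSL_2(p)$, and $\fA_m$ when $m\ne6$ and $m$ or $m-1$ is prime;
\item[(iii)] $\PSL_2(2^f)$, $\Sp_4(2^f)$ with $f$ even, and $\Sp_{2m}(2^f)$ with $m\ge3$;
\item[(iv)] the groups of type ${}^2\!B_2$, ${}^2G_2$, ${}^2\!F_4$, $G_2$, $F_4$, $E_8$ and ${}^3\!D_4$;
\item[(v)] $\Omega^-_{2m}(2)$ with $m\ge4$, and $\Omega^+_{2m}(2)$ with $m\ge5$ odd.
\end{itemize}
\end{Lem}
\begin{proof}
In (i)--(iv) we use the prime of Lemma \ref{cyclic}. In (i), either $\Out(S)=1$, or $\Out(S)$ has order $2$ and exchanges the two classes of elements of order $\ell$ \cite{Atlas}. In (ii), $E_0$ is its own centraliser in $\Aut(S)$.

Consider (iii) and (iv), except ${}^3\!D_4$. Here $S=\mathbf{G}^F$ for a simple algebraic group $\mathbf{G}$, and $\Out(S)$ is generated by an isogeny of which $F$ is a power. If $E_0$ is not faithful, it is centralised by some $g\sigma$, with $g\in S$ and $\sigma^r=F$ for a prime $r$. By the Lang--Steinberg theorem, $\mathbf{G}^{g\sigma}\cong\mathbf{G}^\sigma$. So $\ell$ divides $|\mathbf{G}^\sigma|$.

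There are two possibilities. In the first, $r=2$, $f$ is odd, and $\mathbf{G}^\sigma$ is ${}^2G_2(q)$ or ${}^2\!F_4(q)$. Then $e$ is $3$ or $8$ respectively, and $\ell$ does not divide the order of this group. In the second, $\mathbf{G}^\sigma$ lies in the untwisted group over $\F_{p^{f/r}}$. Then $er$ exceeds the Coxeter number, so again $\ell\nmid|\mathbf{G}^\sigma|$. For $\PSL_2(8)$, where $\ell=7$, we have $|\mathbf{G}^\sigma|=6$. In all cases we have a contradiction.

For ${}^3\!D_4(q)$, the group $E_0$ is generated by a regular element $z$ of the torus of order $q^4-q^2+1$, and $|\cW_0|=4$. The field automorphism induced by the $p$-th power map takes $z$ to a conjugate of $z^p$. So $|\cW|\ge12f=|\cW_0|\,|\Out(S)|$, and $E_0$ is faithful.

In (v), choose $\ell$ modulo which $2$ has order $2m$ in the minus case, and $m$ in the plus case. The Sylow $\ell$-subgroup is cyclic. The centraliser of $E_0$ in $\Aut(S)=\mathrm{O}^\pm_{2m}(2)$ is a torus of odd order $2^m\mp1$, so it lies in $S$.
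\end{proof}

\subsection{Other Primes}
In this subsection and the next, we give a faithful admissible $E_0$ for the remaining groups outside \eqref{five}. We also indicate which case of Proposition \ref{criteria} applies.

\subsubsection{Alternating Groups}\label{alt}
Let $S=\fA_m$, where $m\ge9$ and the odd one of $m$ and $m-1$ is composite. Write it as $\ell t$, with $\ell$ its least prime factor. Let $E_0$ be generated by $t$ disjoint $\ell$-cycles.

An orbit of length $\ell^a$ contributes at most $a$ to the rank of an elementary abelian subgroup, and $a<\ell^{a-1}$ for $a\ge2$. Also, $N_{\fS_m}(E_0)$ contains odd permutations. This gives (A1a). We have $C_{\fS_m}(E_0)=E_0$, and $\cW=\F_\ell^\ast\wr\fS_t$ is the full monomial group. The subgroup $\cW_0$ has index $2$.

If $\ell=3$, then (A3a) holds. If $\ell\ge5$, then $\cW_0$ contains the diagonal reflections whose determinant is a square. A non-diagonal reflection is conjugate to the exchange of two cycles, which is an odd permutation. So (A3b) holds.

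If $t\ge5$, then $\cL=\Delta\rtimes\fA_t$, where $\Delta$ is the group of diagonal matrices of determinant $1$. The weight spaces of $\Delta=\Rad\cL$ are the coordinate lines. So $\cL$ is irreducible with normaliser $\cW$, and case (iii) applies. Otherwise $\ell=t=3$. Then $\cW=\mathrm{O}_3(3)$ and $\cW_0\cong\fS_4$, and case (iv) applies.

\subsubsection{The Groups $\Omega^+_{2m}(2)$ with $m\ge6$ Even}\label{omega}
Take $\ell=3$, and let $E_0$ be the Sylow $3$-subgroup of $\mathrm{O}_2^-(2)^m$. An elementary abelian $3$-subgroup of $S$ has rank at most $m$. Equality requires the natural module to be an orthogonal sum of $m$ non-isomorphic planes of minus type. The normaliser of $E_0$ in $\mathrm{O}^+_{2m}(2)$ is not contained in $S$. This gives (A1a). Moreover $C_{\Aut(S)}(E_0)=E_0$ and $\cW=\F_3^\ast\wr\fS_m$. So (A3a) holds, and case (iii) applies as in \S\ref{alt}.

\subsubsection{Two Cases of Rank Two}\label{ranktwo}
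Let $S=J_2$ and $\ell=5$. A Sylow $5$-subgroup $E_0\cong5^2$ is self-centralising in $\Aut(S)$. By \cite{Atlas}, $\cW_0$ is dihedral of order $12$ and $\cW\cong C_4\times\fS_3$. So $\cW$ is generated by $\cW_0$ and the scalars. As $\cW_0$ has no element of order $4$, every reflection of $\cW$ lies in $\cW_0$. Case (ii) applies.

Let $S=\Sp_4(2^f)$ with $f\ge3$ odd. Choose $\ell$ modulo which $2$ has order $f$. A Sylow $\ell$-subgroup $Q_0$ lies in the split torus. Put $E_0=\Omega_1(Q_0)$, so that $\cW_0$ is the Weyl group, of order $8$. The group $\Out(S)$ is generated by the exceptional isogeny. This isogeny exchanges the two classes of reflections of $\cW_0$, and its square acts on $E_0$ as the scalar $2$.

It follows that $E_0$ is faithful. Moreover $\cW$ is the direct product of a dihedral reflection group of order $16$ and a scalar group of odd order $f$. So (A3a) holds, and case (ii) applies.

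\subsection{The Defining Characteristic}
Here $\ell=p$, and $E_0$ is the abelian unipotent radical of a parabolic subgroup. In each case the automorphisms of $S$ that normalise $E_0$ act on it with kernel $E_0$, as one sees from the descriptions of $\cW$ below. So $E_0$ is faithful and (A2) holds.

\subsubsection{The Groups $\PSL_2(q)$}\label{psl2}
Let $p$ be odd and $f\ge2$, and let $E_0$ be a Sylow $p$-subgroup. The group $\cW=\Gamma\mathrm{L}_1(q)$ contains reflections only if $f=2$, and these have order $2$. So $E_0$ is admissible, and case (v) applies.

\subsubsection{The Remaining Groups}\label{radicals}
We use the following subgroups.
$$
\begin{array}{l|l|l}
S & E_0 & \cL\text{ is the image of}\\ \hline
\PSL_{2m}(q),\ m\ge3 & m\times m\text{ matrices} & \SL_m(q)\times\SL_m(q)\\
\PSU_{2m}(q),\ m\ge3 & m\times m\text{ Hermitian matrices} & \SL_m(q^2)\\
\PSp_{2m}(q),\ m\ge3,\ q\text{ odd} & m\times m\text{ symmetric matrices} & \SL_m(q)\\
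E_7(q) & \text{a module of dimension }27 & E_6(q)\text{ (simply connected)}\\
\mathrm{P}\Omega^\epsilon_d(q),\ d\ge5,\ q>2 & \text{a quadratic space of dimension }d-2 & \Omega^\epsilon_{d-2}(q)
\end{array}
$$
In the last row, $q$ is odd if $d$ is odd, and $\mathrm{P}\Omega_8^+(q)$ is excluded. This row includes $\PSp_4(q)$ for odd $q$, and $\PSL_4(q)$ and $\PSU_4(q)$ for $q>2$.

In the first four rows, $\cW$ is generated by the Levi factor in the adjoint group, the field automorphisms and, in the first row, the transposition. In the last row, $\cW$ is the full group of semilinear similarities of $E_0$. In all rows $\cW$ contains the scalars $\F_q^\ast$.

\emph{Condition (A1).} For $\PSL_{2m}(q)$ and for $\PSp_{2m}(q)$ with $q$ odd, where $m\ge2$, the group $E_0$ is the unique abelian subgroup of maximal order in a Sylow $p$-subgroup containing it \cite{Ba}. The same holds for $\PSU_{2m}(q)$ with $m\ge3$ \cite{Wo}. This gives (A1a).

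For $E_7(q)$ and the remaining orthogonal groups, the parabolic subgroups with Levi factor of type $E_6$, respectively the stabilisers of singular points, form the unique class of least index. This gives (A1b).

\emph{Condition (A3a).} An element of $\cW$ that is not $\F_q$-linear fixes at most $|E_0|^{1/2}$ vectors. The fixed space of an $\F_q$-linear element has $\F_p$-codimension divisible by $f$. So reflections can occur only if $f=1$. In the last row $p$ is then odd. A similarity fixing a hyperplane pointwise is an isometry, and so is a reflection of order $2$.

In the first four rows there are no reflections. To see this, extend scalars and consider the algebraic Levi factor $\mathbf{L}$. For each root $\alpha$ of $\mathbf{L}$, the module has at least two disjoint pairs of weights of the form $\{\beta,\beta+\alpha\}$. So neither a non-central semisimple element nor a root element has an eigenspace of codimension $1$. The closure of every non-trivial unipotent class contains a root element. By the Jordan decomposition, $\mathbf{L}$ therefore contains no reflection.

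The only other elements occur in the first two rows and have the form $X\mapsto AX^{t}B$. If such an element is a reflection, its square lies in $\mathbf{L}$ and must be trivial. The element is then conjugate to $X\mapsto\pm X^t$, whose fixed space has codimension at least $3$. This is a contradiction.

\emph{The normaliser of $\cL$.} The groups $\PSp_4(3)$ and $\PSL_4(3)$ fall under case (iv). The condition on $\cW_0$ holds because their Levi factors induce an outer automorphism of order $2$ on the factors of type $\SL_2(3)$.

For all other groups in the table, $\cL$ is perfect, $\cL/Z(\cL)$ is a product of one or two simple groups, and $\cW/\cL$ is solvable. The group $\cL$ is irreducible on $E_0$, with endomorphism ring $\F_q$. An element $g$ normalising $\cL$ is therefore semilinear. Multiplying by an element of $\cW$, we may assume that $g$ is $\F_q$-linear.

In the last row, $g$ preserves the invariant quadratic form up to a scalar, so $g\in\cW$. In the other rows, $g$ induces an automorphism of $\cL$ that fixes the isomorphism class of the module $E_0$. We use Steinberg's description of automorphisms \cite[\S2.5]{GLS} and compare highest weights. The automorphism is inner-diagonal, possibly composed with the exchange of the two factors in the first row, or with the $q$-th power map in the second row. All of these are induced by linear elements of $\cW$. So $g\in\F_q^\ast\cW=\cW$, and case (iii) applies.

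\section{Proofs of the Theorems}
\subsection{The Permutation Group}
\subsubsection{}\label{top}
In the situation \eqref{situation}, apply Proposition \ref{criteria} (i) to the subgroup given by Lemma \ref{cyclic}. This shows that, for every $S$, the images of $G$ and $H$ in $\fS_n$ are conjugate.

\begin{proof}[Proof of Theorem \ref{chief}]
Let $X/Y$ be a non-abelian chief factor of $G$. Its centraliser $C$ is the largest normal subgroup that contains $Y$ but not $X$. So $C^\theta$ is the centraliser of $X^\theta/Y^\theta$. By \S\ref{corr}, we may replace $G$ and $H$ by $G/C$ and $H/C^\theta$. The two chief factors then become the socles, and \S\ref{top} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wreath}]
We are in the situation \eqref{situation}, with $n$ the degree of $P$. By \S\ref{top}, we may assume that the image of $H$ in $\fS_n$ is $P$. If $G=\Aut(S)\wr P$, then $H\subset G$, and the orders are equal.

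Let $G=S\wr P$. Comparing orders gives $H/N\cong P$. By \S\ref{corr}, $G$ and $H$ have the same number of orbits on the conjugacy classes of $N$. Let $c$ be the class number of $S$, and let $\pi\in P$ have $r$ cycles. As an element of $G/N$, it fixes $c^r$ classes of $N$.

Now lift $\pi$ to $h\in H$. For each cycle of $\pi$, the product of the components of $h$ along that cycle is an automorphism of $S$. The number of classes of $N$ fixed by $h$ is the product of the numbers of classes of $S$ fixed by these $r$ automorphisms. It is at most $c^r$, and the orbit-counting lemma forces equality for every $\pi$.

In particular, an element of $H$ that normalises a factor $S$ fixes all its conjugacy classes. By a theorem of Feit and Seitz \cite{FS}, such an automorphism of a simple group is inner. By \S\ref{embed}, $H$ is conjugate to a subgroup of $S\wr P$, and the orders are equal.
\end{proof}

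\subsection{The Whole Group}
\begin{proof}[Proof of the Main Theorem]
We may assume \eqref{situation}. Recall that
$$\fA_6\cong\PSL_2(9),\qquad\PSL_4(2)\cong\fA_8,\qquad\PSU_4(2)\cong\PSp_4(3).$$
With these identifications, every simple group outside \eqref{five} occurs in Lemma \ref{rankone}, in \S\S\ref{alt}--\ref{ranktwo}, or in \S\S\ref{psl2}--\ref{radicals}. So $S$ has a faithful admissible subgroup to which Proposition \ref{criteria} applies. For this subgroup $\bar\Gamma=\Out(S)$. Hence $G/N$ and $H/N$ are conjugate in $\Out(S)\wr\fS_n$, and $G\cong H$.
\end{proof}

\section{Examples}
\subsection{The Role of the Nucleus}
Let $G=\fA_5\wr\fS_2$ and $\ell=5$. Then $W_G=\{\pm1\}\wr\fS_2$, and
$$k[V]^{W_G}=k[a,b],\qquad a=x^2+y^2,\quad b=x^2y^2.$$
The quotient is smooth. Its branch curves $b=0$ and $a^2=4b$ both lie in the nucleus of $G$. They are exchanged by the graded automorphism $b\mapsto a^2/4-b$. Only the first lies in the image of the nucleus of $N$. This is what singles out the two simple factors.

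\subsection{Hertweck's Groups}
Let $X$ and $Y$ be the non-isomorphic groups with $\Z X\cong\Z Y$ constructed in \cite{He}, acting regularly. By Theorem \ref{chief}, for every $S$ the groups $S\wr X$ and $S\wr Y$ have non-isomorphic integral group rings.

\subsection{The Excluded Types}
Two small families show where the choices of Section 5 break down. In $\PSL_3(2^f)$, the graph automorphism exchanges the two classes of maximal elementary abelian $2$-subgroups, so (A1) fails. In $\PSU_3(2^f)$ with $f\ge3$ odd there is a single class, but its members are centralised by outer diagonal automorphisms, so they are not faithful. These are limitations of the proof. They do not provide counterexamples.

\end{document}
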